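\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\title[A short proof of the Ejiri--Yoshikawa theorem]
{A short proof of the Ejiri--Yoshikawa theorem on numerically flat log cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ejiri and Yoshikawa showed that a projective normal crossing pair $(X,D)$, with $X$ globally $F$-split and $\Omega_X(\log D)$ numerically flat, has a finite \'etale cover that is a toric fibration over an ordinary abelian variety.
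In this paper, we give a shorter proof.
We reduce the theorem to the single equality $h^1(T)=h^1(F^*T)$ for the log tangent bundle $T$, and we check this equality on one specialization to a finite field.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Numerically flat tangent bundles}
A variety with nef tangent bundle is built from a Fano part and a flat part, by Demailly--Peternell--Schneider~\cite{DPS94} over $\mathbb C$ and by Kanemitsu--Watanabe~\cite{KW20} in positive characteristic.
The tangent bundle of the flat part is \emph{numerically flat}, that is, nef with nef dual.
Over $\mathbb C$, this forces the flat part to be an \'etale quotient of an abelian variety.

From now on, we work over an algebraically closed field $k$ of characteristic $p>0$, and $F$ denotes the absolute Frobenius morphism.
A variety $X$ is called \emph{globally $F$-split} when $\sO_X\to F_*\sO_X$ has an $\sO_X$-linear retraction.
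Mehta and Srinivas~\cite{MS87} treated such varieties when the tangent bundle is free.
Ejiri and Yoshikawa extended their result as follows.

\begin{thm}[{\cite[Theorem~1.2]{EY23}}]\label{thm:abelian}
A smooth projective variety over $k$ has an ordinary abelian variety as a finite \'etale cover if and only if it is globally $F$-split and has numerically flat tangent bundle.
\end{thm}

This is the case $D=0$ of the theorem in the next subsection.

\subsection{The logarithmic case}
Call a vector bundle \emph{\'etale trivializable} if its pullback to some finite \'etale cover is free.
Achinger, Witaszek and Zdanowicz proved the logarithmic version of the Mehta--Srinivas theorem (see Definition~\ref{defn:toric} for toric fibrations).

\begin{thm}[{\cite[Theorem~5.1.1]{AWZ21}}]\label{thm:AWZ}
For a normal crossing divisor $D$ on a smooth projective variety $X$ over $k$, these conditions are equivalent:
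\begin{enumerate}
\item[(a)] some finite \'etale cover $f\colon Y\to X$ is a toric fibration over an ordinary abelian variety, with toric boundary $f^*D$;
\item[(b)] $\Omega_X(\log D)$ is \'etale trivializable and $X$ is globally $F$-split.
\end{enumerate}
\end{thm}

The main theorem of Ejiri and Yoshikawa \cite[Theorem~1.4]{EY23} says that numerical flatness suffices in (b).
It is the equivalence of (1) and (2) below.
We prove it by inserting a third condition.

\begin{thm}\label{thm:main}
For a normal crossing divisor $D$ on a smooth projective variety $X$ over $k$, put $T:=\Omega_X(\log D)^\vee$.
These conditions are equivalent:
\begin{enumerate}
\item some finite \'etale cover $f\colon Y\to X$ is a toric fibration over an ordinary abelian variety, with toric boundary $f^*D$;
\item $\Omega_X(\log D)$ is numerically flat and $X$ is globally $F$-split;
\item $h^1(X,T)=h^1(X,F^*T)$, $K_X+D\equiv 0$, and $X$ is globally $F$-split.
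\end{enumerate}
\end{thm}

The proof in \cite{EY23}, the only earlier one that we know, follows the extension class $\xi$ of the logarithmic Cartier sequence.
Over a finite field, $\xi$ is killed on an \'etale cover.
Its vanishing is then descended from the cover by a criterion taken from the proof of Theorem~\ref{thm:AWZ} \cite[Lemma~3.2]{EY23}.
Finally, the vanishing is carried from the closed fibers of a model to $X$, which requires a relative Cartier sequence and its compatibility with base change \cite[Section~2.2 and Theorem~3.5]{EY23}.

Condition (3) removes both transfers of $\xi$.
It says that the whole group containing $\xi$ is zero, and it involves only two integers.
On a globally $F$-split variety the sequence $h^1(F^{e*}T)$ is nondecreasing, so it is constant as soon as it is periodic.
Semicontinuity then carries the equality from a single closed fiber to $X$.
Thus we need no Cartier operator in families and no descent of splittings, and we do not have to prove that the special fiber is again numerically flat.
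Only the statement of Theorem~\ref{thm:AWZ} is used, and only over $k$.

Three ideas are kept from \cite{EY23}: specializing to a finite field, applying the Mehta--Ramanathan theorem there, and killing $\xi$ on a cover.
The pigeonhole argument over a finite field goes back to Lange and Stuhler~\cite{LS77}; see also \cite[Lemma~2.5]{PZ19}.
The monotonicity of cohomology is a basic property of Frobenius splittings~\cite{MR85}, and a related dimension count for torsion line bundles appears in \cite[Proposition~3.3]{LL26}.

\section{Preliminaries}

Throughout, $X$ is a smooth projective variety of dimension $n\ge1$ over $k$, $D$ is a normal crossing divisor on $X$, and $T=\Omega_X(\log D)^\vee$.
\'Etale covers are finite and connected.

\subsection{Vector bundles}
In this subsection, we list the standard results on vector bundles that we use.
Degrees, slope semistability and Hilbert polynomials refer to a fixed very ample divisor $H$.

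\begin{thm}\label{thm:known}
Let $E$ be a vector bundle of rank $r$ on $X$.
\begin{enumerate}
\item If $E$ is numerically flat, then it has the same Hilbert polynomial as $\sO_X^{\oplus r}$ \textup{(\cite[Theorem~2.2]{Lan12})}.
\item If $E$ is semistable and $\Omega_X$ has no subsheaf of positive degree, then $F^*E$ is semistable \textup{(\cite[Theorem~2.1]{MR83}; see also \cite[p.~275]{Lan04})}.
\item The semistable bundles on $X$ with a given Hilbert polynomial form a bounded family \textup{(\cite[Theorem~4.2]{Lan04})}.
\item If $F^{c*}E\cong E$ for some $c\ge1$, then $E$ is \'etale trivializable. The converse holds when $k=\overline{\FF}_p$ \textup{(\cite[Satz~1.4]{LS77})}.
\end{enumerate}
\end{thm}

The converse in (4) is elementary.
A bundle that is free on a Galois cover with group $G$ comes from a representation $G\to\mathrm{GL}_r(\overline{\FF}_p)$.
Its matrix entries lie in a finite field, and $F^*$ raises them to the $p$-th power.

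\subsection{The Cartier operator}
In this subsection, we fix notation for the Cartier sequence.
Put $B_X:=F_*\sO_X/\sO_X$, and let $Z_X\subseteq F_*\Omega_X(\log D)$ be the sheaf of closed forms.
The Cartier operator $C$ is defined on closed logarithmic forms of every degree, respects wedge products, and gives an exact sequence of $\sO_X$-modules
\begin{equation}\label{eq:cartier}
0\longrightarrow B_X\overset{d}{\longrightarrow} Z_X\overset{C}{\longrightarrow}\Omega_X(\log D)\longrightarrow 0
\end{equation}
(\cite[Theorem~7.2]{Kat70}).
We denote its class by $\xi_X\in H^1(X,T\otimes B_X)$.
For an \'etale cover $\pi\colon Y\to X$ we have $\pi^*F_*\cong F_*\pi^*$.
Hence $\pi^*\xi_X$ is the class $\xi_Y$ of the pair $(Y,\pi^*D)$, and $Y$ is globally $F$-split whenever $X$ is.

If $X$ is globally $F$-split, then $F_*F^*E\cong E\otimes F_*\sO_X\cong E\oplus(E\otimes B_X)$ for every vector bundle $E$.
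Therefore
\begin{equation}\label{eq:count}
h^1(F^*E)=h^1(E)+h^1(E\otimes B_X)\ \ge\ h^1(E).
\end{equation}

\section{Characterization of toric fibrations}

In this section, we prove Theorem~\ref{thm:main}.
After two lemmas on the class $\xi_X$, we establish the equality in condition (3).

\begin{defn}[{\cite[Definition~2.1.1]{AWZ21}}]\label{defn:toric}
A morphism $Y\to A$, equipped with an action of a torus over $A$, is a \emph{toric fibration} if \'etale locally on $A$ it is the product of $A$ and a toric variety, with the standard action.
Its \emph{toric boundary} is the divisor given in these products by the complement of the open orbit.
\end{defn}

If $Y$ is projective and $A$ is an abelian variety, then $Y\to A$ is the Albanese morphism, because its fibers are rational.
So Theorem~\ref{thm:AWZ}(a) agrees with the formulation in \cite{AWZ21}.

\begin{lem}[cf.\ \cite{MS87}, \cite{AWZ21}]\label{lem:iso}
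If $K_X+D\equiv0$ and $\xi_X=0$, then $F^*T\cong T$.
\end{lem}

\begin{proof}
Let $\sigma\colon\Omega_X(\log D)\to Z_X\subseteq F_*\Omega_X(\log D)$ split \eqref{eq:cartier}, and let
$\phi\colon F^*\Omega_X(\log D)\to\Omega_X(\log D)$ be its adjoint.
For a local basis $\omega_1,\dots,\omega_n$ of $\Omega_X(\log D)$, we have $\phi(F^*\omega_i)=\sigma(\omega_i)$ and
\[
C\bigl(\sigma(\omega_1)\wedge\dots\wedge\sigma(\omega_n)\bigr)=\omega_1\wedge\dots\wedge\omega_n\ne0.
\]
Thus $\det\phi$ is a nonzero section of the numerically trivial line bundle $\sO_X((1-p)(K_X+D))$.
Such a section vanishes nowhere, so $\phi$ is an isomorphism.
\end{proof}

\begin{lem}[{cf.\ \cite[Lemma~3.3 and Theorem~3.4]{EY23}}]\label{lem:root}
If $X$ is globally $F$-split and $F^{e*}T$ is \'etale trivializable for some $e\ge1$, then $T$ is \'etale trivializable.
\end{lem}

\begin{proof}
Passing to an \'etale cover, we may assume that $F^{e*}T$ is free.
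Then $K_X+D\equiv0$.
By the Frobenius splitting, $T\otimes B_X$ is a direct summand of
\[
T\otimes F^e_*\sO_X\cong F^e_*F^{e*}T\cong(F^e_*\sO_X)^{\oplus n}.
\]
The splitting also shows that $F$ acts injectively on $H^1(X,\sO_X)$, so this space has a basis of $F$-fixed vectors.
By the Artin--Schreier sequence, these vectors come from $\mathbb Z/p\mathbb Z$-torsors.
Hence some \'etale cover $\pi\colon Y\to X$ kills $H^1(X,\sO_X)=H^1(X,F^e_*\sO_X)$.
It therefore kills $H^1(X,T\otimes B_X)$, and so $\xi_Y=0$.
Lemma~\ref{lem:iso} gives $\pi^*T\cong F^*\pi^*T$.
Iterating, we get $\pi^*T\cong F^{e*}\pi^*T$, which is free.
\end{proof}

\begin{prop}\label{prop:equality}
If $X$ is globally $F$-split and $T$ is numerically flat, then $h^1(T)=h^1(F^*T)$.
\end{prop}

\begin{proof}
\emph{Step 1: choice of a fiber.}
Fix $N$ with $p^N\ge nH^n$.
Since $T$ is nef, $(F^{N*}T)(H)$ is ample.
Take a model $(\X,\mathcal D,\mathcal H)$ of $(X,D,H)$ over $S=\Spec R$, where $R\subseteq k$ is a finitely generated $\FF_p$-algebra.
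Here $\X\to S$ is smooth and projective with geometrically connected fibers, $\mathcal D$ has relative normal crossings, and $\mathcal H$ is relatively very ample.
Put $\mathcal T:=\Omega_{\X/S}(\log\mathcal D)^\vee$.
The absolute Frobenius commutes with all morphisms, so the formation of $F^{e*}\mathcal T$ commutes with restriction to fibers.

After enlarging $R$, every geometric fiber $(X_0,T_0,H_0)$ of $(\X,\mathcal T,\mathcal H)$ has these properties:
\begin{enumerate}
\item[(i)] $X_0$ is globally $F$-split;
\item[(ii)] $(F^{N*}T_0)(H_0)$ is ample;
\item[(iii)] $h^1(T_0)=h^1(T)$ and $h^1(F^*T_0)=h^1(F^*T)$.
\end{enumerate}
For (i), regard the splitting of $X$ as a splitting of the relative Frobenius of $X/k$, and take $R$ so large that it is defined over $R$.
For (ii) and (iii), localize $R$, using openness of ampleness and semicontinuity.

Fix a closed point $s\in S$, with residue field $\FF_q$, and let $X_0$ be the fiber over $\overline{\FF}_q$.
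By (iii), it suffices to prove the equality for $T_0$.

\smallskip
\emph{Step 2: the bundles $F^{e*}T_0$ fall into finitely many isomorphism classes.}
By flatness and Theorem~\ref{thm:known}(1), applied to the bundles $F^{e*}T$ on $X$, they all have degree zero and the same Hilbert polynomial $P$.

Let $Q\neq0$ be a torsion-free quotient of $T_0$.
Restricting (ii) to a general complete intersection curve, along which $Q$ is locally free, we get
\[
p^N\deg Q+(\rk Q)\,H^n>0.
\]
By the choice of $N$, the integer $\deg Q$ is greater than $-1$.
Thus $T_0$ is semistable, and so is $T_0^\vee$.
As $\Omega_{X_0}\subseteq T_0^\vee$, it has no subsheaf of positive degree.

By Theorem~\ref{thm:known}(2) and (3), the bundles $F^{e*}T_0$ are semistable and form a bounded family.
In particular, they are all $m$-regular for one integer $m$.
They are defined on $\X_s$, so each comes from an $\FF_q$-point of the Quot scheme of quotients of $\sO_{\X_s}(-m)^{\oplus P(m)}$ with Hilbert polynomial $P$.
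There are only finitely many such points.

\smallskip
\emph{Step 3: conclusion.}
By Step 2, $F^{a*}T_0\cong F^{b*}T_0$ for some $1\le a<b$.
Then $F^{a*}T_0$ is \'etale trivializable by Theorem~\ref{thm:known}(4), and so is $T_0$ by (i) and Lemma~\ref{lem:root}.
The converse part of Theorem~\ref{thm:known}(4) gives $F^{c*}T_0\cong T_0$ for some $c\ge1$.
Now \eqref{eq:count} yields
\[
h^1(T_0)\le h^1(F^*T_0)\le\dots\le h^1(F^{c*}T_0)=h^1(T_0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) $\Rightarrow$ (2).
This follows from Theorem~\ref{thm:AWZ}, since nefness can be tested on a finite cover.

(2) $\Rightarrow$ (3).
A numerically flat bundle has degree zero on every curve, so $K_X+D\equiv0$.
The equality is Proposition~\ref{prop:equality}.

(3) $\Rightarrow$ (1).
By \eqref{eq:count}, we have $H^1(X,T\otimes B_X)=0$, so $\xi_X=0$.
Lemma~\ref{lem:iso} gives $F^*T\cong T$.
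Hence $T$ is \'etale trivializable by Theorem~\ref{thm:known}(4), and Theorem~\ref{thm:AWZ} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Take $D=0$ in Theorem~\ref{thm:main}, and note that a complete toric variety with empty boundary is a point.
\end{proof}

\end{document}
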